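\documentclass[a4paper, reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{mathtools, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\tp}{{\sf T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}

\title[The average kissing number beyond the Delsarte bound]{Bounds
  for the average kissing number beyond the Delsarte bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C17, 43A35, 47B10}

\begin{document}

\begin{abstract}
  Let~$\kappa_n$ be the supremum of the average number of tangencies
  per ball in finite packings of balls of arbitrary radii in~$\R^n$.
  We prove that
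  $\kappa_n \leq (2e/\pi)^{n/2+o(n)} = 2^{(0.39559\ldots+o(1))n}$. This
  improves the best known bound by an exponential factor, and it is
  exponentially smaller than Delsarte's bound for the kissing number,
  below which the earlier semidefinite programs for~$\kappa_n$ cannot
  go. The same exponent was known only for congruent balls. We also
  give a closed-form bound valid in every dimension~$n \geq 3$.
\end{abstract}

\maketitle


\section{Introduction}

By a \textit{packing} in~$\R^n$ we mean a finite family of closed
balls, of any radii, with pairwise disjoint interiors. Its
\textit{contact graph} has the balls as vertices and the tangent pairs
as edges. The \textit{average kissing number} of~$\R^n$ is
\[
  \kappa_n = \sup\{\, 2|E|/|\Pcal| : \text{$(\Pcal, E)$ is the contact
    graph of a packing in~$\R^n$}\,\}.
\]

Large pieces of lattice packings show that~$\kappa_n$ is at least the
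lattice kissing number. In the other direction, charging each tangency
to the smaller of the two balls gives~$\kappa_n \leq 2\tau_n$,
where~$\tau_n$ is the kissing number.

The bound~$2\tau_n$ was improved for~$n = 3$ by Kuperberg and
Schramm~\cite{KS}, for $3 \leq n \leq 5$ by Glazyrin~\cite{Gl}, and
for~$3 \leq n \leq 9$ by Dostert, Kolpakov, and Oliveira~\cite{DKO},
who brought semidefinite programming to the problem. Bockhaus and
Glazyrin~\cite{BG} recently found a stronger semidefinite program,
which gives the best known bounds for~$3 \leq n \leq 30$ and shows
that~$\kappa_8 = 240$ and~$\kappa_{24} = 196560$. All these arguments
look only at the neighbors of a single ball, and Bockhaus and Glazyrin
observe that their program cannot go below Delsarte's linear
programming bound for~$\tau_n$. They ask for arguments that use the
packing as a whole, as did Glazyrin~\cite{Gl}. One such argument
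appears in~\cite[\S4]{DKO}, where its extension to arbitrary radii is
left open.

In high dimensions,~$2\tau_n$ has remained the best bound. The classical
estimate for~$\tau_n$ is due to Kabatiansky and Levenshtein~\cite{KL};
its exponent was lowered by OpenAI~\cite[Chapter~2]{OAI}, and
Salmon~\cite{Sa} then determined the exact exponent of Delsarte's
bound. For packings of \textit{congruent} balls, Kominers~\cite{Ko}
used the auxiliary functions of~\cite[Chapter~1]{OAI} to bound the
average degree by~$e^{\alpha n + o(n)}$, where
\[
  \alpha = \tfrac12 \log(2e/\pi) = 0.274208\ldots.
\]
This number is strictly smaller than the exponent of Delsarte's
bound~\cite[Remark~1.4]{Sa}. Our main result removes the hypothesis
that the balls are congruent; see Table~\ref{tab:exp}.

\begin{theorem}
  \label{thm:main}
  As~$n \to \infty$ we have~$\kappa_n \leq (2e/\pi)^{n/2 + o(n)}$.
\end{theorem}

\begin{table}[tbp]
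  \begin{center}
    \begin{tabular}{lcc}
      \textsl{Source}&\textsl{Radii}&\textsl{Exponent}\\[3pt]
      \hline\noalign{\vskip3pt}
      $2\tau_n$ and Kabatiansky--Levenshtein~\cite{KL}&arbitrary&0.4010\\
      $2\tau_n$ and OpenAI~\cite{OAI}&arbitrary&0.3967\\
      Kominers~\cite{Ko}&equal&0.3956\\
      Theorem~\ref{thm:main}&arbitrary&0.3956\\[3pt]
      \hline
    \end{tabular}
  \end{center}
  \bigskip
  \caption{Upper bounds~$2^{(c+o(1))n}$ for the average degree of
    contact graphs. The table lists~$c$, rounded up.}
  \label{tab:exp}
\end{table}

The difficulty lies in tangencies between balls whose radii differ by
a small fixed percentage. For these the spherical code bounds are too
weak, and a two-point estimate based on the Cauchy--Schwarz inequality
loses a factor exponential in~$n$. We use H\"older's inequality for
Schatten norms instead. In~\S\ref{sec:gram} we show that moving from the
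$2$-norm to the $p$-norm has a cost of order only~$(p-2)^2$.
In~\S\ref{sec:pairs} this gives an asymmetric bound for the number of
close pairs between two separated sets, and in~\S\ref{sec:main} we
check that the asymmetry recovers the loss.

The idea of attaching to each point a large subspace built from
representations of its stabilizer comes from~\cite[Chapter~2]{OAI}, and
the constant~$\alpha$ goes back to the sphere packing bound
of~\cite{OAI}. The use of mixed quantum states and their entropies to
bound codes is due to Alrabiah and Guruswami~\cite{AG}. Our proof draws
on these ideas but does not use the results of~\cite{AG, Ko, OAI}.

Theorem~\ref{thm:main} gives no number in a fixed dimension, so
in~\S\ref{sec:explicit} we add an explicit bound. It yields for
instance~$\kappa_{32} < 4.03 \cdot 10^6$, whereas twice the bound
for~$\tau_{32}$ in Cohn's table~\cite{Co} is about~$6.3 \cdot 10^6$. We
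do not improve the bounds of~\cite{BG} for~$n \leq 30$, and the true
growth rate of~$\kappa_n$ remains unknown.


\subsection{Notation and preliminaries}

A set is \textit{$d$-separated} if its distinct points are at distance
at least~$d$. Logarithms are natural, and for~$y > 1$ we write
\begin{equation}
  \label{eq:H}
  H(y) = \tfrac{y+1}{2}\log\tfrac{y+1}{2} -
  \tfrac{y-1}{2}\log\tfrac{y-1}{2}
  = \log\frac{e}{2} + \frac12\int_0^1 \log(y^2 - t^2)\, dt.
\end{equation}
The Kabatiansky--Levenshtein bound~\cite{KL} says that, for
fixed~$0 < \phi < \pi/2$, a subset of~$S^{n-1}$ with pairwise angles at
least~$\phi$ has at most~$e^{nH(1/\sin\phi) + o(n)}$ points.

If two interior-disjoint balls of radii~$r$ and~$r'$ touch the unit
ball from the outside at~$x$ and~$x'$, then by the law of cosines
\begin{equation}
  \label{eq:ip}
  x \cdot x' \leq 1 - \frac{2rr'}{(1+r)(1+r')}.
\end{equation}

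Hilbert spaces are complex. We write~$\|M\|_p$ for the Schatten
$p$-norm, $p'$ for the conjugate exponent of~$p$, and~$M \succeq N$
if~$M - N$ is positive semidefinite. For operator-valued functions~$u$,
$v$ on~$\R^n$ we set
\[
  \langle u, v\rangle = \int \tr(u(\xi)^* v(\xi))\, d\xi,\qquad
  \|u\|^2 = \langle u, u\rangle,\qquad
  \widehat{u}(x) = \int e^{i\xi\cdot x} u(\xi)\, d\xi,
\]
so~$\|\widehat{u}\|^2 = (2\pi)^n \|u\|^2$. If the values of~$u$ map one
unitary representation of~$\SO(n)$ to another, then~$u$ is
\textit{equivariant} if~$u(R\xi) = R u(\xi) R^{-1}$ for
all~$R \in \SO(n)$. We identify~$\SO(n-1)$ with the stabilizer of the
first basis vector~$e_1$. By the classical branching
rule~\cite[Chapter~8]{GW}, an irreducible representation of~$\SO(n)$
restricts to~$\SO(n-1)$ without multiplicities.


\section{Gram matrices of separated sets}
\label{sec:gram}

Let~$X \subseteq \R^n$ be finite, let~$V$ be a finite-dimensional
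Hilbert space, and let $G = (G_{xy})_{x,y \in X}$ be a positive
semidefinite matrix whose blocks are operators on~$V$. For~$t \geq 0$
set
\[
  G(t) = \bigl(e^{-t\|x-y\|^2} G_{xy}\bigr)_{x,y \in X},
\]
which is positive semidefinite by the Schur product theorem. If~$X$ is
well separated, then~$G(t)$ can decay slowly only when the norm of~$G$
is comparable to that of its diagonal. The proof of this uses a matrix
form of the Stroock--Varopoulos inequality.

\begin{lemma}
  \label{lem:schatten}
  Let~$2 \leq p < \infty$ and~$0 < \mu < 4d^2/(pp')$. Suppose that~$X$
  is $d$-separated, that~$G_{xx} = \Lambda I$ for all~$x$,
  with~$\Lambda > 0$, and that~$G(t) \succeq e^{-\mu t} G$ for
  some~$t > 0$. Then
  \[
    \|G\|_p \leq \frac{e^{\mu t}}{1 - pp'\mu/(4d^2)}\,
    \Lambda\, (|X| \dim V)^{1/p}.
  \]
\end{lemma}

\begin{proof}
For block matrices~$M$ and~$N$ write
\[
  D(M, N) = \sum_{x,y \in X} \|x-y\|^2 \tr\bigl((M_{xy})^* N_{xy}\bigr)
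  = \sum_{j=1}^n \tr\bigl([Z_j, M]^* [Z_j, N]\bigr),
\]
where~$Z_j$ is block diagonal with blocks~$x_j I$. Say~$M \succeq 0$ has
orthonormal eigenvectors~$v_l$ with eigenvalues~$\lambda_l$. Then
for~$a$, $b > 0$ we have
\[
  D(M^a, M^b) = \sum_{j,l,m} |v_l^* Z_j v_m|^2
  (\lambda_l^a - \lambda_m^a)(\lambda_l^b - \lambda_m^b).
\]
The Cauchy--Schwarz inequality, applied
to~$\int_\nu^\lambda z^{p/2-1}\, dz$, gives
\[
  (\lambda^{p/2} - \nu^{p/2})^2 \leq \tfrac14 pp'
  (\lambda^{p-1} - \nu^{p-1})(\lambda - \nu),
\]
and so
\begin{equation}
  \label{eq:SV}
  0 \leq D(M^{p/2}, M^{p/2}) \leq \tfrac14 pp' D(M^{p-1}, M).
\end{equation}

The derivative of~$\log\|G(s)\|_p$ is~$-D(G(s)^{p-1}, G(s))/\tr G(s)^p$,
so~$\|G(s)\|_p$ is nonincreasing in~$s$.
Since~$\|G(t)\|_p \geq e^{-\mu t}\|G\|_p$, the mean-value theorem gives
an~$s \in (0,t)$ for which~$M = G(s)$
satisfies~$D(M^{p-1}, M) \leq \mu \tr M^p$. From~\eqref{eq:SV} and the
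separation of~$X$ we get
\begin{equation}
  \label{eq:gap}
  d^2\Bigl(\tr M^p - \sum_{x \in X} \|(M^{p/2})_{xx}\|_2^2\Bigr)
  \leq D(M^{p/2}, M^{p/2}) \leq \tfrac14 pp'\mu \tr M^p.
\end{equation}

Let~$Q_x$ be the projection onto the block of~$x$.
As~$M_{xx} = \Lambda I$, we have $\|Q_x M^{1/2}\|_\infty^2 = \Lambda$,
whence
\[
  \sum_{x \in X} \|Q_x M^{p/2} Q_x\|_2^2
  \leq \Lambda \sum_{x \in X} \|M^{(p-1)/2} Q_x\|_2^2
  = \Lambda \tr M^{p-1}.
\]
By H\"older's inequality this is at
most~$\Lambda \|M\|_p^{p-1} (|X|\dim V)^{1/p}$. Substitute this
into~\eqref{eq:gap} and use
$\|G\|_p \leq e^{\mu t}\|G(t)\|_p \leq e^{\mu t}\|M\|_p$.
\end{proof}

We will apply the lemma to the following matrices. Let~$V$ be an
irreducible unitary representation of~$\SO(n)$, let~$W \subseteq V$ be
an irreducible subrepresentation of~$\SO(n-1)$, and
let~$J \subseteq (0,\infty)$ be a bounded interval of positive length.
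The \textit{cell} of~$(V, W, J)$ is the equivariant function~$\Pi$ such
that~$\Pi(\rho e_1)$, for~$\rho \geq 0$, is the orthogonal projection
onto~$W$ if~$\rho \in J$ and is zero otherwise. Its \textit{Gram matrix}
on~$X$ is $\bigl(\widehat{\Pi}(x-y)\bigr)_{x,y \in X}$.

From now until the end of~\S\ref{sec:main}, asymptotic notation refers
to~$n \to \infty$; implied constants may depend on fixed parameters, but
never on point sets or packings. A sequence of nonzero functions~$u$,
one on each~$\R^n$, \textit{reaches level~$E$} if for every
fixed~$\delta > 0$ we have
\[
  \int_{|\,\|x\|^2/n - E\,| \leq \delta} \|\widehat{u}(x)\|_2^2\, dx
  \geq e^{-O(n^{2/3})} \|\widehat{u}\|^2.
\]

\begin{lemma}
  \label{lem:cell}
  Fix~$2 \leq p < \infty$ and~$d$, $E > 0$ with~$pp'E/4 < d^2$. For each
  large~$n$ let~$\Pi$ be the cell of a triple~$(V, W, J)$, where~$J$ has
  length at most~$1/n$ and~$\sup J = O(\sqrt{n})$. If~$\Pi$ reaches
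  level~$E$, then its Gram matrix~$G$ on any finite
  $d\sqrt{n}$-separated set~$X$ satisfies
  \[
    \|G\|_p \leq e^{o(n)} \|\Pi\|^2 (\dim V)^{-1/p'} |X|^{1/p}.
  \]
\end{lemma}

\begin{proof}
Fix~$\delta > 0$ with~$pp'(E + 2\delta)/4 < d^2$, and
set~$\mu = n(E + 2\delta)$ and~$t = n^{-1/4}$. Let~$u$ be the convolution
of~$\Pi$ with~$(4\pi t)^{-n/2} e^{-\|\xi\|^2/(4t)}$, so
that~$\widehat{u}(x) = e^{-t\|x\|^2}\widehat{\Pi}(x)$.

The function~$u$ is equivariant and has positive semidefinite values.
By the branching rule and Schur's lemma, $u(\rho e_1)$ is a nonnegative
scalar on each irreducible $\SO(n-1)$-summand of~$V$. If~$\lambda(\rho)$
is the scalar on~$W$, then
$u(\xi) \succeq \lambda(\|\xi\|)\Pi(\xi)$ for all~$\xi$.

For~$\rho$, $\rho'$, $\|\xi\| \in J$, the
numbers~$\|\rho e_1 - \xi\|^2/(4t)$ and~$\|\rho' e_1 - \xi\|^2/(4t)$
differ by~$O(n^{-1/4})$. So for large~$n$ the function~$\lambda$ varies
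on~$J$ by a factor of at most~$2$. Moreover, by Plancherel's theorem, a
weighted average of~$\lambda$ over~$J$ equals
\[
  \frac{\langle \Pi, u\rangle}{\|\Pi\|^2}
  = \frac{1}{\|\widehat{\Pi}\|^2}\int e^{-t\|x\|^2}
  \|\widehat{\Pi}(x)\|_2^2\, dx \geq e^{-tn(E+\delta) - O(n^{2/3})}.
\]
Since~$tn = n^{3/4}$, for large~$n$ we get~$u \succeq e^{-\mu t}\Pi$
pointwise, and therefore~$G(t) \succeq e^{-\mu t} G$. By Schur's
lemma,~$\widehat{\Pi}(0) = \Lambda I$ with~$\Lambda = \|\Pi\|^2/\dim V$.
Now apply Lemma~\ref{lem:schatten}, noting that~$\mu t = o(n)$.
\end{proof}


\section{Counting close pairs}
\label{sec:pairs}

A \textit{system of parameters} consists of positive
numbers~$\gamma$, $\theta_1$, \dots,~$\theta_m$, vectors~$a$,
$b \in \R^m$, and an exponent~$2 \leq p < \infty$.
Write~$y_j = \cosh\theta_j$ and
\begin{align*}
  E_{ab} &= \frac{\gamma}{4} + \frac14\sum_{j=1}^m
  \bigl(e^{-\theta_j}(a_j+b_j)^2 + e^{\theta_j}(a_j-b_j)^2\bigr),\\
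  F_a(t) &= \gamma + \sum_{j=1}^m \frac{2y_j a_j^2}{y_j^2 - t^2},\qquad
  I_a = \int_0^1 \log F_a(t)\, dt.
\end{align*}
The quantities~$E_{aa}$, $E_{bb}$, $F_b$, and~$I_b$ are defined by the
same formulas. Finally, set
\[
  \Phi = 1 + \frac12\log E_{ab} - \frac{I_a}{2p} - \frac{I_b}{2p'}.
\]

\begin{theorem}
  \label{thm:pairs}
  Fix a system of parameters and positive numbers~$d_A$, $d_B$,~$d$ with
  \begin{equation}
    \label{eq:conditions}
    E_{aa} < d_A^2,\qquad \tfrac14 pp' E_{bb} < d_B^2,
    \qquad\text{and}\qquad d^2 < E_{ab}.
  \end{equation}
  If~$A$, $B \subseteq \R^n$ are finite, $A$ is $d_A$-separated, and~$B$
  is $d_B$-separated, then the number of pairs~$(x,y) \in A \times B$
  with~$d/2 \leq \|x - y\| \leq d$ is at most
  \[
    e^{\Phi n + o(n)} |A|^{1/p'} |B|^{1/p}.
  \]
\end{theorem}

For the proof we need two cells, one for~$A$ and one for~$B$, and a map
between them. We will find all three inside a Gaussian function.


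\subsection{Gaussian operators}

For~$y > 1$, let~$S_y$ be the operator on~$L^2(\R)$ with kernel
\[
  (\pi y)^{-1/2}\exp\Bigl(-\frac{(q+q')^2}{4y} - \frac{y(q-q')^2}{4}\Bigr).
\]
By Mehler's formula, the $l$th Hermite function is an eigenfunction
of~$S_y$ with eigenvalue~$\frac{2}{y+1}\bigl(\frac{y-1}{y+1}\bigr)^l$.
These eigenvalues form a probability distribution with entropy~$H(y)$.
They also show that the square root of~$S_{\cosh\theta}$ is a multiple
of~$S_{e^\theta}$.

Let~$\Fcal$ be the space of square-integrable functions of~$q_1$,
\dots,~$q_m \in \R^n$, on which~$\SO(n)$ acts by rotating all~$q_j$
simultaneously. Let~$S = (S_{y_1} \otimes\cdots\otimes S_{y_m})^{\otimes n}$,
where~$S_{y_j}$ acts on each coordinate of~$q_j$. Let~$U_a(\xi)$ be the
unitary operator that translates each~$q_j$ by~$a_j\xi$, and let~$g$ be
the centered Gaussian probability density on~$\R^n$ with
covariance~$\gamma^{-1} I$. Set
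\[
  w_{ab}(\xi) = g(\xi)^{1/2}\, U_a(\xi)\, S^{1/2}\, U_b(\xi)^*.
\]
Then~$\|w_{ab}\| = 1$, and the kernel of~$w_{ab}(\xi)$ is a constant
times~$e^{-T/4}$, where
\[
  T = \gamma\|\xi\|^2 + \sum_{j=1}^m
  \bigl(e^{-\theta_j}\|q_j + q_j' - (a_j+b_j)\xi\|^2 +
  e^{\theta_j}\|q_j - q_j' - (a_j-b_j)\xi\|^2\bigr).
\]
In particular,~$w_{ab}$ is equivariant.

\begin{lemma}
  \label{lem:level}
  If~$u \neq 0$ and~$|\langle u, w_{ab}\rangle| \geq
  e^{-O(n^{2/3})}\|u\|$, then~$u$ reaches level~$E_{ab}$.
\end{lemma}

\begin{proof}
For fixed~$q$ and~$q'$, the kernel above is a multiple
of~$\exp(-E_{ab}\|\xi - \xi_0\|^2)$ for some~$\xi_0 \in \R^n$.
Hence~$\|\widehat{w}_{ab}(x)\|_2^2$ is proportional
to~$\exp(-\|x\|^2/(2E_{ab}))$. So the region outside the
shell~$|\,\|x\|^2/n - E_{ab}| \leq \delta$ contributes at
most~$e^{-cn}\|\widehat{u}\|\,\|\widehat{w}_{ab}\|$
to~$\langle\widehat{u}, \widehat{w}_{ab}\rangle$, for
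some~$c = c(\delta) > 0$. By Plancherel's theorem, the contribution of
the shell has absolute value at
least~$e^{-O(n^{2/3})}\|\widehat{u}\|\,\|\widehat{w}_{ab}\|$. Now apply
the Cauchy--Schwarz inequality on the shell.
\end{proof}

We also need the spectrum of the averaged operator
\[
  \omega_a = \int w_{ab}(\xi) w_{ab}(\xi)^*\, d\xi
  = \int g(\xi)\, U_a(\xi) S U_a(\xi)^*\, d\xi,
\]
which commutes with~$\SO(n)$. What follows is the usual computation of
the entropy of a Gaussian state. Let~$Y = \diag(y_1, \ldots, y_m)$
and~$C = Y + 2aa^\tp/\gamma$. Averaging over translations only changes
the covariance in the variable~$q + q'$, so~$\omega_a$ is the $n$th tensor
power of the trace-one operator on~$L^2(\R^m)$ with kernel proportional to
\[
  \exp\bigl(-\tfrac14 (q+q')^\tp C^{-1}(q+q') -
  \tfrac14 (q-q')^\tp Y (q-q')\bigr).
\]
Write~$Y^{1/2} C Y^{1/2} = O Z^2 O^\tp$ with~$O$ orthogonal
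and~$Z = \diag(z_1, \ldots, z_m)$; since~$C \succeq Y$, we can
take~$z_j > 1$. The substitution~$q = Y^{-1/2} O Z^{1/2}\tilde{q}$ turns
this operator into~$S_{z_1} \otimes\cdots\otimes S_{z_m}$.

Set
\[
  h_g = \tfrac12\log(2\pi e/\gamma),\qquad h_S = \sum_j H(y_j),\qquad
  h = h_g + h_S,\qquad h_a = \sum_j H(z_j).
\]
Since~$Y^{1/2} C Y^{1/2}$ is a rank-one perturbation of~$Y^2$, we have
\[
  \det(Z^2 - t^2 I)/\det(Y^2 - t^2 I) = F_a(t)/\gamma,
\]
and so~\eqref{eq:H} gives
\begin{equation}
  \label{eq:entropy}
  h - h_a = \tfrac12\log(2\pi e) - \tfrac12 I_a.
\end{equation}
The same holds for~$\omega_b = \int w_{ab}(\xi)^* w_{ab}(\xi)\, d\xi$ and
the corresponding number~$h_b$.


\subsection{Extracting two cells}

Here we use the symmetry of~$w_{ab}$ to cut most of it into polynomially
many pieces, and we keep the largest one.

\begin{lemma}
  \label{lem:extract}
  For each large~$n$ there are cells~$\Pi_a$ and~$\Pi_b$ of
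  triples~$(V_a, W_a, J)$ and~$(V_b, W_b, J)$, where~$J$ has length at
  most~$1/n$ and~$\sup J = O(\sqrt{n})$, and there is an equivariant
  function~$v = \Pi_a v \Pi_b$, such that
  \begin{enumerate}
  \item[(i)] $\|v\| \geq n^{-O(1)}$ and
    $\|v(\xi)\|_\infty^2 \leq e^{-nh + O(n^{2/3})}$ for all~$\xi$;
  \item[(ii)] $\|\Pi_a\|^2 = \|\Pi_b\|^2 \leq e^{nh + O(n^{2/3})}$;
  \item[(iii)] $\dim V_a \geq e^{nh_a - O(n^{2/3})}$ and
    $\dim V_b \geq e^{nh_b - O(n^{2/3})}$;
  \item[(iv)] $\Pi_a$, $\Pi_b$, and~$v$ reach levels~$E_{aa}$, $E_{bb}$,
    and~$E_{ab}$, respectively.
  \end{enumerate}
\end{lemma}

\begin{proof}
Write~$w = w_{ab}$. Say that~$\lambda > 0$ is \textit{$s$-typical}
if~$|\log\lambda + ns| \leq n^{2/3}$. Let~$\Omega$ be the shell in~$\R^n$
on which~$g$ is $h_g$-typical; its outer radius is~$O(\sqrt{n})$.
Let~$\tilde{S}$ be obtained from~$S$ by setting to zero all eigenvalues
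that are not $h_S$-typical. Let~$\Fcal_a$ be the sum of the eigenspaces
of~$\omega_a$ with $h_a$-typical eigenvalues and let~$Q_a$ be the
projection onto it; define~$\Fcal_b$ and~$Q_b$ likewise.

In each of these four truncations, the discarded mass is the probability
that a sum of~$n$ independent, identically distributed variables with
exponential tails deviates from its mean by more than~$n^{2/3}$. By
Bernstein's inequality this is~$O(e^{-cn^{1/3}})$ for some~$c > 0$. So if
\[
  \tilde{w}(\xi) = 1_\Omega(\xi)\, g(\xi)^{1/2}\, U_a(\xi)\,
  \tilde{S}^{1/2}\, U_b(\xi)^*,
\]
then~$\|w - \tilde{w}\|$ decays faster than any power of~$n$,
and~$\|Q_a\tilde{w}Q_b\| \to 1$. Since~$\int g = \tr S = 1$, we also have
\begin{equation}
  \label{eq:typical}
  \vol\Omega \cdot \rank\tilde{S} \leq e^{nh + 2n^{2/3}}
  \qquad\text{and}\qquad
  \|\tilde{w}(\xi)\|_\infty^2 \leq e^{-nh + 2n^{2/3}}.
\end{equation}

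We claim that~$\Fcal_a$ has~$n^{O(1)}$ irreducible summands
under~$\SO(n-1)$, counted with multiplicity. Indeed, the description of
the eigenfunctions of~$\omega_a$ shows that each element of~$\Fcal_a$ is
a polynomial of degree~$O(n)$ times one fixed rotation-invariant
Gaussian. So an operator on~$\Fcal_a$ commuting with~$\SO(n-1)$ is
determined, through its kernel, by an $\SO(n-1)$-invariant polynomial of
degree~$O(n)$ in~$2m$ vectors. For~$n > 2m+1$, any~$2m$ vectors can be
moved by~$\SO(n-1)$ into a fixed subspace of dimension~$2m+1$, so this
polynomial is determined by a polynomial of degree~$O(n)$ in~$2m(2m+1)$
variables. The commutant therefore has dimension~$n^{O(1)}$, which proves
the claim. The same holds for~$\Fcal_b$.

Split~$\Fcal_a$ and~$\Fcal_b$ orthogonally into irreducible
representations of~$\SO(n)$, split each of these under~$\SO(n-1)$, and
split~$\Omega$ into~$n^{O(1)}$ shells of width at most~$1/n$. This
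writes~$Q_a\tilde{w}Q_b$ as an orthogonal sum of~$n^{O(1)}$ functions of
the form~$\Pi_a\tilde{w}\Pi_b$, where~$\Pi_a$ and~$\Pi_b$ are cells with
a common interval. Let~$v = \Pi_a\tilde{w}\Pi_b$ be a term of largest
norm. Together with~\eqref{eq:typical} this gives~(i).

For some~$\rho \in J$, the map~$v(\rho e_1)\colon W_b \to W_a$ is
nonzero. It commutes with~$\SO(n-1)$, so it is an isomorphism,
and~$\dim W_a = \dim W_b \leq \rank\tilde{S}$. Now~(ii) follows
from~\eqref{eq:typical}.

Since~$\tilde{w}\tilde{w}^* \preceq ww^*$, the
number~$\|v\|^2 \leq \|\Pi_a\tilde{w}\|^2$ is at most the trace of the
compression of~$\omega_a$ to~$V_a \subseteq \Fcal_a$, which is at
most~$e^{-nh_a + n^{2/3}}\dim V_a$. This and the same argument for~$V_b$
give~(iii).

Finally, by~\eqref{eq:typical} we have pointwise
\[
  w_{aa} \succeq (\tilde{w}\tilde{w}^*)^{1/2} \succeq
  e^{nh/2 - n^{2/3}}\,\tilde{w}\tilde{w}^*,
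\]
so~(i) and~(ii) give
$\langle\Pi_a, w_{aa}\rangle \geq e^{nh/2 - n^{2/3}}\|v\|^2 \geq
e^{-O(n^{2/3})}\|\Pi_a\|$. The same holds for~$\Pi_b$ and~$w_{bb}$.
Also,
\[
  |\langle v, w\rangle| \geq \|v\|^2 - \|v\|\,\|w - \tilde{w}\| \geq
  n^{-O(1)}\|v\|.
\]
Three applications of Lemma~\ref{lem:level} give~(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Dilate~$A$ and~$B$ by~$\sqrt{n}$, so the pairs to be counted have
distance between~$d\sqrt{n}/2$ and~$d\sqrt{n}$. Take~$\Pi_a$, $\Pi_b$,
and~$v$ from Lemma~\ref{lem:extract}, and let~$G_A$ and~$G_B$ be the Gram
matrices of~$\Pi_a$ on~$A$ and of~$\Pi_b$ on~$B$. Apply
Lemma~\ref{lem:cell} to~$B$ with exponent~$p$ and to~$A$ with
exponent~$2$.
Since~$\|G_A\|_{p'} \leq (|A|\dim V_a)^{1/p' - 1/2}\|G_A\|_2$, we get
\[
  \|G_A\|_{p'} \leq e^{n(h - h_a/p) + o(n)}|A|^{1/p'}
  \quad\text{and}\quad
  \|G_B\|_p \leq e^{n(h - h_b/p') + o(n)}|B|^{1/p}.
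\]

Define~$T_A\colon V_a^A \to L^2(\R^n; V_a)$ by
$(T_A z)(\xi) = \Pi_a(\xi)\sum_{x \in A} e^{-i\xi\cdot x} z_x$, and
define~$T_B$ likewise. Then~$T_A^* T_A = G_A$ and~$T_B^* T_B = G_B$.
Viewing~$v$ as a multiplication operator, we also have
$T_A^* v T_B = \bigl(\widehat{v}(x-y)\bigr)_{x \in A, y \in B}$. As
$1/(2p') + 1/(2p) = 1/2$, H\"older's inequality for Schatten norms gives
\begin{equation}
  \label{eq:upper}
  \begin{split}
    \sum_{x \in A,\, y \in B}\|\widehat{v}(x-y)\|_2^2
    &\leq \sup_\xi\|v(\xi)\|_\infty^2\, \|G_A\|_{p'}\|G_B\|_p\\
    &\leq e^{n(h - h_a/p - h_b/p') + o(n)}|A|^{1/p'}|B|^{1/p}.
  \end{split}
\end{equation}
The same estimate holds with~$\widehat{v}(\lambda(x-y))$ on the left,
uniformly in~$\lambda \geq 1$, because~$\lambda A$ and~$\lambda B$ satisfy
the same separation hypotheses.

By equivariance,~$\|\widehat{v}(x)\|_2^2 = f(\|x\|)$ for some
function~$f$. Fix~$0 < \delta < E_{ab} - d^2$ and
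let~$R_\pm^2 = n(E_{ab} \pm \delta)$. The ball of radius~$R_+$ has volume
at most~$(2\pi e(E_{ab} + \delta))^{n/2}$. Since~$v$ reaches
level~$E_{ab}$ and~$\|\widehat{v}\|^2 \geq (2\pi)^n n^{-O(1)}$, polar
coordinates give
\begin{equation}
  \label{eq:lower}
  \int_{R_-}^{R_+} f(R)\,\frac{dR}{R} \geq
  e^{-o(n)}(2\pi)^n\bigl(2\pi e(E_{ab} + \delta)\bigr)^{-n/2}.
\end{equation}

Integrate the dilated version of~\eqref{eq:upper}
against~$d\lambda/\lambda$ over~$[1, 2(E_{ab} + \delta)^{1/2}/d]$. For
each pair being counted,~$\lambda\|x-y\|$ sweeps through all
of~$[R_-, R_+]$, so the pair contributes at least the left-hand side
of~\eqref{eq:lower}. The number of pairs is therefore at
most~$e^{cn + o(n)}|A|^{1/p'}|B|^{1/p}$, where by~\eqref{eq:entropy}
\[
  \begin{split}
    c &= \frac{h - h_a}{p} + \frac{h - h_b}{p'} - \log 2\pi +
    \frac12\log\bigl(2\pi e(E_{ab} + \delta)\bigr)\\
    &= 1 + \frac12\log(E_{ab} + \delta) - \frac{I_a}{2p} - \frac{I_b}{2p'}.
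  \end{split}
\]
Since~$\delta$ can be arbitrarily small, we are done.
\end{proof}


\section{The asymptotic bound}
\label{sec:main}

\subsection{Choosing the parameters}

The next lemma provides parameters for tangent balls whose diameters are
close to~$d_A$ and~$d_B$.

\begin{lemma}
  \label{lem:parameters}
  For all~$1 \leq \rho \leq 1.025$ and~$\epsilon > 0$ there are a system
  of parameters with~$\Phi \leq \alpha + 4\epsilon$ and a
  number~$d_A > 0$ such that~\eqref{eq:conditions} holds
  with~$d_B = \rho d_A$ and~$d = (1+\epsilon)(d_A + d_B)/2$.
\end{lemma}

\begin{proof}
Let~$c(t) = 1/(1 + \sqrt{1-t^2})$ and~$\bar{c} = \pi/2 - 1$. The
substitution~$t = \sin\phi$ gives~$\int_0^1 c = \bar{c}$
and~$\int_0^1 c^2 = 1/3$. For~$0 \leq \beta \leq 1/20$ define positive
numbers~$s_\pm$, $s$, and~$D$ by
\[
  s_\pm^2 = 1 \pm \beta\bar{c},\qquad
  s^2 = 1 + \int_1^\infty\bigl(1 - \sqrt{1 - \beta^2 y^{-4}}\bigr)\, dy,
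  \qquad D = 2s - s_-.
\]
Then~$\beta^2/6 \leq s^2 - 1 \leq 1.01\beta^2/6$,
so~$2s \geq 2 + 0.16\beta^2$. Moreover
$s_+ + s_- \leq 2 - \beta^2\bar{c}^2/4 \leq 2 - 0.08\beta^2$. Hence
\[
  D - s_+ \geq 0.24\beta^2\qquad\text{and}\qquad
  1 \leq s_+ \leq D \leq 1.02.
\]
The ratio~$D/s_-$ is continuous in~$\beta$ and equals~$1$ at~$\beta = 0$.
At~$\beta = 1/20$ it is at least~$s_+/s_- \geq s_+^2 > 1.025$. So we can
fix~$\beta$ with~$D/s_- = \rho$.

Set~$\eta = (1 - s_+^2/D^2)^{1/2}$ and~$p = 2/(1 - \eta)$. Then
$p' = 2/(1+\eta)$ and $pp'/4 = D^2/s_+^2$.
Since~$\eta^2 \geq 0.48\beta^2/1.02^2$, we have~$\eta \geq 2\beta/3$.

For a large integer~$m$, take~$\gamma = 1/m$, and for~$1 \leq j < m$ take
\[
  \theta_j = \frac{j}{\sqrt{m}},\qquad
  a_j = m^{-1/4}(1 - \beta y_j^{-2})^{1/2},\qquad
  b_j = m^{-1/4}(1 + \beta y_j^{-2})^{1/2}.
\]
The last index only serves to create some slack: take~$\theta_m = m$
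and~$b_m = -a_m$, with~$a_m^2 = ((1+\epsilon)^6 - 1)s^2 e^{-m}$.

As~$m \to \infty$, the sums over~$j < m$ are Riemann sums of continuous,
exponentially decaying functions of~$\theta$.
From~$\int_0^\infty e^{-\theta}\cosh^{-2}\theta\, d\theta = \bar{c}$ and
\[
  E_{ab} = \frac{E_{aa} + E_{bb}}{2} +
  \frac12\sum_{j=1}^m (a_j - b_j)^2\sinh\theta_j
\]
we get
\[
  E_{aa} \to s_-^2,\qquad E_{bb} \to s_+^2,\qquad\text{and}\qquad
  E_{ab} \to (1+\epsilon)^6 s^2.
\]
Take~$d_A = (1+\epsilon)s_-$. Then~$d_B = (1+\epsilon)D$
and~$d = (1+\epsilon)^2 s$, so~\eqref{eq:conditions} holds for large~$m$.

It remains to bound~$\Phi$. For~$0 \leq t < 1$, the
numbers~$F_a(t)$ and~$F_b(t)$ converge to
\[
  \int_0^\infty\frac{2\cosh\theta}{\cosh^2\theta - t^2}
  \Bigl(1 \mp \frac{\beta}{\cosh^2\theta}\Bigr)\, d\theta
  = \frac{\pi}{\sqrt{1 - t^2}}\,(1 \mp \beta c(t)),
\]
as one sees by taking~$\sinh\theta$ as the variable of integration. The
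functions~$F_a$ and~$F_b$ are increasing, so they are bounded away from
zero uniformly in~$t$ and~$m$, and Fatou's lemma applies to their
logarithms. Since
$\int_0^1\log(\pi/\sqrt{1-t^2})\, dt = \log(\pi e/2) = 2 - 2\alpha$, we
obtain~$\limsup_{m\to\infty}\Phi \leq \alpha + 3\epsilon + \Delta$, where
\[
  \begin{split}
    \Delta &= \log s - \frac14\int_0^1\log(1 - \beta^2 c(t)^2)\, dt -
    \frac{\eta}{4}\int_0^1\log\frac{1 + \beta c(t)}{1 - \beta c(t)}\, dt\\
    &\leq \frac{1.01\beta^2}{12} + \frac{1.01\beta^2}{12} -
    \frac{\eta\beta\bar{c}}{2} \leq 0.17\beta^2 - 0.19\beta^2 \leq 0.
  \end{split}
\]
So any sufficiently large~$m$ will do.
\end{proof}

The last computation shows why Schatten norms are needed. With~$p = 2$
the term containing~$\eta$ would be absent, and~$\Delta$ would be
positive for every~$\beta > 0$.


\subsection{Packings with arbitrary radii}

We now sort the balls by size and add up the estimates.

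\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix~$0 < \epsilon \leq 0.004$ and let~$N$ be the largest integer
with $(1+\epsilon)^N \leq 1.025$. Given a packing~$\Pcal$, for each
integer~$i$ let~$\Pcal_i$ be the set of its balls with diameter
in~$[(1+\epsilon)^i, (1+\epsilon)^{i+1})$. Every edge of the contact graph
joins~$\Pcal_i$ to~$\Pcal_{i+j}$ for some~$i$ and some~$j \geq 0$.

Say~$j \leq N$, and take the parameters given by
Lemma~\ref{lem:parameters} for~$\rho = (1+\epsilon)^j$. Scale the packing
by~$d_A(1+\epsilon)^{-i}$. The centers of the balls in~$\Pcal_i$ are then
$d_A$-separated, those of the balls in~$\Pcal_{i+j}$ are $d_B$-separated,
and the centers of a tangent pair are at distance between~$d/(1+\epsilon)$
and~$d$. By Theorem~\ref{thm:pairs}, at most
$e^{(\alpha + 4\epsilon)n + o(n)}(|\Pcal_i| + |\Pcal_{i+j}|)$ edges
join~$\Pcal_i$ to~$\Pcal_{i+j}$. Only~$N+1$ systems of parameters are
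used, so the error term is uniform in~$i$ and~$j$. The total number of
edges with~$j \leq N$ is therefore at most
\[
  2(N+1)e^{(\alpha + 4\epsilon)n + o(n)}|\Pcal|.
\]

If~$j > N$, then the ratio of the two radii exceeds
$1.025/(1+\epsilon) > 1.02$; charge such an edge to the smaller ball.
By~\eqref{eq:ip}, the directions of the edges charged to one ball have
pairwise inner products at most~$1 - 2(1.02/2.02)^2 < 0.491$.
As~$(1 - 0.491^2)^{-1/2} < 1.15$ and~$H(1.15) < 0.273 < \alpha$, the
Kabatiansky--Levenshtein bound shows that for large~$n$ there are at
most~$e^{\alpha n}|\Pcal|$ such edges.

Hence~$\limsup_{n\to\infty} n^{-1}\log\kappa_n \leq \alpha + 4\epsilon$,
and~$\epsilon$ can be arbitrarily small.
\end{proof}

Theorem~\ref{thm:pairs} does not require~$A$ to be separated from~$B$.
So we may take~$\rho = 1$ in Lemma~\ref{lem:parameters}, let~$A$ be the
set of centers of a large piece of a dense packing of congruent balls,
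and average over translates~$B$ of~$A$. This recovers the
bound~$(e/(2\pi))^{n/2 + o(n)}$ for the sphere packing density, which is
the exact rate of the Cohn--Elkies linear program~\cite[Chapter~1]{OAI}.
A smaller exponent in this pair count would thus improve the sphere
packing bound beyond that rate.


\section{An explicit bound in every dimension}
\label{sec:explicit}

This section is independent of~\S\S\ref{sec:gram}--\ref{sec:main}.
Fix~$n \geq 3$. Let~$P_l$ be the Gegenbauer polynomial of degree~$l$
for~$S^{n-1}$, with~$P_l(1) = 1$, and
let~$m_l = \binom{n+l-1}{n-1} - \binom{n+l-3}{n-1}$ be the dimension of
the space of spherical harmonics of degree~$l$.

\begin{theorem}
  \label{thm:explicit}
  Let~$k$ be such that~$P_0(1/2) > \cdots > P_k(1/2)$
  and~$P_k(1/2) < 0$. Set
  \[
    c_l = 1 - \frac{P_l(1/2)}{P_k(1/2)},\qquad
    L = \sum_{l<k} m_l c_l,\qquad\text{and}\qquad
    \delta = L\Big/\sum_{l<k} m_l c_l^2.
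  \]
  Then~$0 < \delta < 1$ and~$\kappa_n \leq (1 + \delta)L$.
\end{theorem}

The first index~$k$ with~$P_k(1/2) < 0$ always satisfies the hypothesis.
By the Christoffel--Darboux formula,~$L$ is Levenshtein's
bound~$L_{2k-1}(n, 1/2)$ for the kissing number~\cite{Le}. For~$n = 32$
and~$k = 7$, the numbers~$c_l$ are
\[
  683,\quad 342,\quad 155,\quad 123/2,\quad 20,\quad 9/2,\quad 2/7,
\]
so~$L = 3814800$, $\delta = L/67813680$, and~$\kappa_{32} < 4029399$.

As in~\cite{KS} and~\cite{BG}, the proof splits each edge between its
endpoints according to their radii. The new point is that the required
kernel can be written down without solving a semidefinite program.

\begin{proof}
Let~$(\cdot,\cdot)$ be the inner product of the probability measure
on~$[-1,1]$ proportional to~$(1-t^2)^{(n-3)/2}\, dt$. Write~$f_l$ for the
coordinates of a polynomial~$f$ in the orthonormal
basis~$\pi_l = m_l^{1/2}P_l$, and call~$f$ \textit{positive definite} if
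all~$f_l$ are nonnegative. By Schoenberg's theorem this holds if and only
if~$f(x\cdot y)$ is a positive semidefinite kernel on~$S^{n-1}$; in
particular, products of such polynomials are positive definite.

Let~$q = \sum_{l<k} m_l c_l P_l$ and~$\psi = (2t-1)q$. Multiplication
by~$2t-1$ is a symmetric tridiagonal matrix~$T$ with~$T_{l,l+1} > 0$. It
fixes the sequence~$(\pi_l(1))$ and annihilates the
sequence~$(\pi_l(1/2))$. Since~$q_l = \pi_l(1) - \pi_l(1/2)/P_k(1/2)$
for~$l \leq k$, we get~$\psi_l = m_l^{1/2}$ for~$l < k$;
also~$\psi_k > 0$. Hence
\[
  q(1) = (\psi, q) = L\qquad\text{and}\qquad (q,q) = L/\delta,
\]
and~$\psi_l/q_l = 1/c_l$ is positive and increasing for~$l < k$.
As~$2t - 1 < 1$ almost everywhere, we have~$0 < \delta < 1$.

We claim that~$(2t - 1 - \delta)q^2$ is positive definite. Fix~$j$, and
let~$u = P_j q$ and $A_{ll'} = (\pi_l, P_j\pi_{l'}) \geq 0$. The
matrix~$A$ is symmetric and commutes with~$T$, so for~$i < k-1$ we have
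\[
  \begin{split}
    T_{i,i+1}(q_i u_{i+1} - q_{i+1}u_i)
    &= \sum_{l \leq i}\bigl(q_l(Tu)_l - u_l(Tq)_l\bigr)\\
    &= \sum_{l \leq i < l'} A_{ll'}(q_l\psi_{l'} - \psi_l q_{l'}) \geq 0.
  \end{split}
\]
So~$u_l/q_l$ is nondecreasing for~$l < k$. Chebyshev's sum inequality
with weights~$q_l^2$, together with~$\psi_k u_k \geq 0$,
gives~$(\psi, u) \geq \delta(q, u)$, which is the claim.

Let~$\sigma = \sqrt{1-\delta}$
and~$\varphi(s) = \max\{0, 1 - \sigma^2/s^2\}$. Consider interior-disjoint
balls of radii~$r_i$ touching the unit ball at points~$x_i$.
Set~$s_i = 2r_i/(1+r_i)$ and~$t_{ij} = x_i\cdot x_j$, and discard the
balls with~$s_i \leq \sigma$. Let
\[
  K_{ij} = \frac{(2t_{ij} - 2 + s_i s_j)\,q(t_{ij})^2}{s_i s_j - \sigma^2}
  = q(t_{ij})^2 +
  \frac{(2t_{ij} - 1 - \delta)\,q(t_{ij})^2}{s_i s_j - \sigma^2}.
\]
The kernel~$1/(ss' - \sigma^2) = \sum_{l \geq 0}\sigma^{2l}(ss')^{-l-1}$
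is positive semidefinite on~$(\sigma, \infty)$, and~$q^2 - L/\delta$ is
positive definite. So by the claim, the matrix~$(K_{ij} - L/\delta)$ is
positive semidefinite. By~\eqref{eq:ip} we have~$K_{ij} \leq 0$
for~$i \neq j$, while~$K_{ii} = L^2/\varphi(s_i)$. Evaluating the
quadratic form at the vector~$(\varphi(s_i))$ gives
\[
  \frac{L}{\delta}\Bigl(\sum_i\varphi(s_i)\Bigr)^2 \leq
  L^2\sum_i\varphi(s_i),\qquad\text{so}\qquad
  \sum_i\varphi(s_i) \leq \delta L.
\]

Sum this inequality over all balls of a packing, each rescaled in turn to
radius~$1$. Every edge contributes~$\varphi(s) + \varphi(2-s)$ for
some~$s \in (0,2)$. This is at least~$\varphi(2 - \sigma)$,
because~$\varphi$ is nonnegative, nondecreasing, and concave
on~$[\sigma, \infty)$. Therefore
\[
  \kappa_n \leq \frac{2\delta L}{\varphi(2-\sigma)}
  = \frac{(1+\sigma)(2-\sigma)^2}{2}\,L \leq (2 - \sigma^2)L
  = (1+\delta)L.\qedhere
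\]
\end{proof}


\begin{thebibliography}{12}
\bibitem{AG}
O. Alrabiah and V. Guruswami, Binary code rate bounds via
classical--quantum channels, preprint, 2026.

\bibitem{BG}
M. Bockhaus and A. Glazyrin, New upper bounds for average kissing
numbers, arXiv:2610.36675, 2026.

\bibitem{Co}
H. Cohn, Table of kissing number bounds,
{\tt https://cohn.mit.edu/kissing-numbers/}.

\bibitem{DKO}
M. Dostert, A. Kolpakov, and F.M. de Oliveira Filho, Semidefinite
programming bounds for the average kissing number, arXiv:2003.11832,
2020.

\bibitem{Gl}
A. Glazyrin, Contact graphs of ball packings, arXiv:1707.02526, 2017.

\bibitem{GW}
R. Goodman and N.R. Wallach, {\it Symmetry, Representations, and
Invariants\/}, Graduate Texts in Mathematics~255, Springer, 2009.

\bibitem{KL}
G.A. Kabatiansky and V.I. Levenshtein, Bounds for packings on a sphere
and in space, {\it Problems of Information Transmission\/}~14 (1978)
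1--17.

\bibitem{Ko}
S.D. Kominers, preprint, 2026, Theorem~1 and Corollary~4; cited here
after~\cite[Remark~1.4]{Sa}.

\bibitem{KS}
G. Kuperberg and O. Schramm, Average kissing numbers for non-congruent
sphere packings, {\it Mathematical Research Letters\/}~1 (1994)
339--344.

\bibitem{Le}
V.I. Levenshtein, On bounds for packings in $n$-dimensional Euclidean
space, {\it Soviet Mathematics Doklady\/}~20 (1979) 417--421.

\bibitem{OAI}
OpenAI, {\it Ten Advances in Mathematics and Theoretical Computer
Science\/}, 2026.

\bibitem{Sa}
A. Salmon, The rate of the Delsarte bound for binary codes and spheres,
arXiv:2610.21263, 2026.
\end{thebibliography}
\end{document}
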